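\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Bor}{\mathbf{B}}
\newcommand{\Uni}{\mathbf{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{coro*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Lifting Galois representations via echelon flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a surface group, or the absolute Galois group of a local field containing $\mu_{p^{r+1}}$. The main theorem of Conti, Demarche and Florence asserts that Kummer flags of representations of $\Gamma$ over $\Z/p^r$ lift, step by step, to Kummer flags over $\Z/p^{r+1}$. We show that this is false as stated: a representation $\Gamma\to\Uni_d(\F_p)$ may even have no triangular lift mod $p^2$. We give a short proof of a corrected theorem, for all $p$-manageable groups. Every representation with a Kummer flag also carries an \emph{echelon flag}, and echelon flags do lift step by step.
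\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. In this introduction, $\Gamma$ is the absolute Galois group of a local field $F$ (the arithmetic case), or the fundamental group of a closed connected orientable surface (the topological case). Conti, Demarche and Florence introduced a class of unipotent flags of representations of $\Gamma$, called Kummer flags (Definition \ref{defK}). Their main theorem \cite[Theorem 7.21]{CDF} states that, given enough roots of unity, a Kummer flag mod $p^r$ has a Kummer lift mod $p^{r+1}$, extending any prescribed Kummer lift of its quotient or of its truncation.

Our aim is a simpler proof. \emph{We do not prove the statement at full strength, because it is false}: see Theorem B. We prove the following corrected version, under the same assumptions on $\Gamma$. Roughly, a flag is \emph{echelon} if its matrices vanish under a staircase dictated by invariants mod $p$ (Definition \ref{defE}).

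\begin{thmA}[see Theorem \ref{main}]
Let $r\geq1$. In the arithmetic case, suppose that $F$ contains a root of unity of order $p^{r+1}$.
\begin{enumerate}
\item An echelon flag mod $p^r$ lifts to an echelon flag mod $p^{r+1}$. Any echelon lift of its quotient by the first line may be prescribed.
\item A representation mod $p^r$ that has a Kummer flag also has an echelon flag. Hence it lifts to a unipotent representation mod $p^{r+1}$.
\item Given a Kummer flag mod $p^r$, every Kummer lift of its quotient, or of its truncation, extends to a lift of the whole flag.
\end{enumerate}
\end{thmA}

Item (3) consists of the two step-by-step assertions of \cite{CDF}, without the claim that the resulting lift is Kummer. In (2), the representation is lifted, but the flag may change. Neither concession can be avoided.

\begin{thmB}[see Example \ref{exsmall} and Corollary \ref{nolift}]\leavevmode
\begin{enumerate}
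\item For all $p$ and $r$, a surface group of genus $\geq r$ has a Kummer flag mod $p^r$, of rank $r+2$, with no Kummer lift mod $p^{r+1}$.
\item Let $p\geq5$. Suppose that the surface has genus $\geq1$, or that $F$ is non-archimedean and contains a root of unity of order $p^3$. Then, for $d=8p^2$, some representation $\Gamma\to\Uni_d(\F_p)$ has no upper triangular lift mod $p^2$.
\end{enumerate}
\end{thmB}

Item (2) contradicts the first corollary in the introduction of \cite{CDF}. So no change in the definition of Kummer flags can save the original statement, as long as all unipotent flags mod $p$ are Kummer. That corollary becomes true after a change of basis, and the other two corollaries hold as stated.

\begin{coro*}[see Corollaries \ref{corH} and \ref{corGL}]
Let $s\geq2$. In the arithmetic case, suppose that $F$ contains a root of unity of order $p^s$. Every unipotent representation over $\F_p$ has a unipotent lift $V$ over $\Z/p^s$ for which $H^1(\Gamma,V)\to H^1(\Gamma,V/p)$ is onto. Every representation $\Gamma\to\GL_d(\F_p)$ lifts mod $p^2$.
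\end{coro*}

To prove Theorem A, we lift a triangular representation one row at a time, from the bottom up. Each row is a $1$-cocycle. By duality, its obstruction is detected by invariant vectors mod $p$. The staircase makes these vectors lift, and then the obstruction vanishes because characters lift. Unlike in \cite{CDF}, there is no gluing obstruction to construct, no division into four cases, and no earlier choice to correct.

\subsection*{Relation to other works}
The setting of $p$-manageable groups and the step-by-step formulation come from \cite{CDF}. The argument closest to ours is that of Luo \cite{Lu}, who lifts every representation of a local Galois group over a finite field $k$ to $W(k)$. He lifts extensions by lifting homomorphisms \cite[Proposition 3.2]{Lu}, and performs an induction on the socle \cite[Theorem 4.1]{Lu}. Lemma \ref{cocycle} and Example \ref{exsocle} are unipotent, finite-level forms of these two ideas. In contrast with \cite{Lu}, Theorem A starts mod $p^r$, keeps track of flags, and holds for all $p$-manageable groups.

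In the arithmetic case, liftability mod $p^2$ is due to B\"ockle \cite{Bo}, with no condition on roots of unity. The lifts of \cite{EG} and \cite{BIP} may have ramified coefficients, so they do not conflict with Theorem B. Triangular representations without triangular lifts were known over other fields \cite{Fl}. De Clercq \cite{DC} found three commuting matrices without commuting lifts, whereas Theorem B(2) rests on two commuting matrices and a flag. The binomial computation that ends its proof is in the spirit of Koblitz's non-liftable algebra (see \cite{La}).

\section{Notation and conventions}

Let $\Gamma$ be a profinite group. Actions, characters and cocycles are continuous. We write $\Uni_d\subset\Bor_d\subset\GL_d$ for the unitriangular and the upper triangular subgroups. A \emph{$(\Gamma,r)$-bundle} is a free $\Z/p^r$-module $V$ of finite rank, with a linear action of $\Gamma$. Its dual is $V^\vee$, and $\ovl V:=V/p$. We say that \emph{the invariants of $V$ lift} if $V^\Gamma\to\ovl V^\Gamma$ is onto.

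\subsection{Flags}
In this text, a \emph{$(\Gamma,r)$-flag} $\nabla$ of rank $d$ is a chain of $(\Gamma,r)$-bundles
\[0=V_0\subset V_1\subset\dots\subset V_d=V,\]
such that each $L_k:=V_k/V_{k-1}$ is free of rank one, \emph{with trivial action}. An adapted basis turns it into a homomorphism $\Gamma\to\Uni_d(\Z/p^r)$. A bundle is \emph{unipotent} if it has a flag. The \emph{truncation} and the \emph{quotient} of $\nabla$ are the flags induced on $V_{d-1}$ and on $V/V_1$. Duality exchanges these two operations.

\subsection{Lifts}
A \emph{lift} of $\nabla$ is a $(\Gamma,r+1)$-flag, together with an isomorphism of its reduction mod $p^r$ with $\nabla$. It \emph{extends} a given lift $\nabla^\sharp$ of the quotient of $\nabla$ if its own quotient is isomorphic to $\nabla^\sharp$, compatibly with the given isomorphisms mod $p^r$. The same terminology applies to truncations.

\section{Cohomology of $p$-manageable groups}

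\begin{defi}[{\cite[Definition 3.13]{CDF}}]
Let $\Z_p(1)$ be a free $\Z_p$-module of rank one with an action of $\Gamma$, and let $P\subset\Gamma$ be a pro-$p$-Sylow subgroup. The group $\Gamma$ is \emph{$p$-manageable} if:
\begin{itemize}
\item $H^2(P,\F_p)$ has dimension one;
\item the cup-product on $H^1(P,\F_p)$ has trivial left kernel;
\item $H^1(P,\Z/p^s(1))\to H^1(P,\F_p(1))$ is onto for all $s\geq1$.
\end{itemize}
\end{defi}

\emph{Until the end of Section \ref{seclift}, $\Gamma$ is $p$-manageable and acts trivially on $\Z/p^{r+1}(1)$.} These assumptions enter only through the next lemma.

\begin{lem}\label{input}\leavevmode
\begin{enumerate}
\item[(a)] Every character $\Gamma\to\Z/p^r$ lifts to a character $\Gamma\to\Z/p^{r+1}$.
\item[(b)] Let $N$ be a unipotent $(\Gamma,1)$-bundle, and let $c\in H^2(\Gamma,N)$. If $\lambda_*(c)=0$ for every invariant linear form $\lambda\colon N\to\F_p$, then $c=0$.
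\end{enumerate}
\end{lem}

\begin{rem}
For the groups of the introduction, this is classical: (a) is Kummer theory, resp.\ freeness of $\Gamma^{\mathrm{ab}}$, and (b) is local Tate duality, resp.\ Poincar\'e duality. The proof below is needed only for general $p$-manageable groups. It is the usual d\'evissage of \cite[I.4.5]{Se}; compare \cite[Lemmas 3.8 and 3.9]{CDF}.
\end{rem}

\begin{proof}[Proof of Lemma \ref{input}]
Both items assert that a class in $H^2$ vanishes, and restriction to $P$ is injective. Moreover, $\Gamma$ acts on $N$ through a $p$-group, so $P$ and $\Gamma$ have the same invariant forms. We may thus take $\Gamma=P$, and omit it from the notation.

(a) We show by induction on $s\leq r$ that a character $\chi$ with values in $\Z/p^s$ lifts to $\Z/p^{r+1}$. By assumption, some character $\psi$ with values in $\Z/p^{r+1}$ agrees with $\chi$ mod $p$. Then $\chi=\psi+p\chi'$ mod $p^s$, where $\chi'$ has values in $\Z/p^{s-1}$. If $\psi'$ lifts $\chi'$, then $\psi+p\psi'$ lifts $\chi$.

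(b) Identify $H^2(\F_p)$ with $\F_p$. We first check, by induction on $\dim N$, that the cup-product map $H^1(N)\to H^1(N^\vee)^\vee$ is injective. An exact sequence $0\to N'\to N\to\F_p\to0$ yields a diagram with exact rows, commutative up to sign:
\[\begin{CD}
H^0(\F_p)@>>>H^1(N')@>>>H^1(N)@>>>H^1(\F_p)\\
@VVV @VVV @VVV @VVV\\
H^2(\F_p)^\vee@>>>H^1(N'^\vee)^\vee@>>>H^1(N^\vee)^\vee@>>>H^1(\F_p)^\vee.
\end{CD}\]
The first vertical arrow is bijective, and the second and fourth are injective. Hence the third is injective.

We now prove (b), again by induction. Choose an exact sequence
\[0\to\F_p\xrightarrow{\iota}N\to N''\to0.\]
The image of $c$ in $H^2(N'')$ vanishes by induction, so $c=\iota_*(c_0)$. If $\iota$ has an invariant retraction $\lambda$, then $c_0=\lambda_*(c)=0$. Otherwise, the connecting map $H^1(N'')\to H^2(\F_p)$ is the cup-product with a non-zero class of $H^1(N''^\vee)$. It is then non-zero by the above, hence onto, and $\iota_*=0$.
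\end{proof}

\begin{lem}\label{cocycle}
Let $Q$ be a unipotent $(\Gamma,r+1)$-bundle whose invariants lift. Then every $1$-cocycle $\Gamma\to Q^\vee/p^r$ lifts to a $1$-cocycle $\Gamma\to Q^\vee$.
\end{lem}

\begin{proof}
Coboundaries lift, so it suffices to show that the connecting map $\delta\colon H^1(\Gamma,Q^\vee/p^r)\to H^2(\Gamma,\ovl Q^\vee)$ is zero. An invariant form $\lambda$ on $\ovl Q^\vee$ is a vector of $\ovl Q^\Gamma$. Lift it to $v\in Q^\Gamma$. Evaluation at $v$ gives a morphism of exact sequences
\[\begin{CD}
0@>>>\ovl Q^\vee@>{p^r}>>Q^\vee@>>>Q^\vee/p^r@>>>0\\
@. @VV{\lambda}V @VVV @VVV\\
0@>>>\F_p@>{p^r}>>\Z/p^{r+1}@>>>\Z/p^r@>>>0.
\end{CD}\]
By Lemma \ref{input}(a), the connecting map of the bottom row vanishes on $H^1$. Thus $\lambda_*\circ\delta=0$ for all $\lambda$, and $\delta=0$ by Lemma \ref{input}(b).
\end{proof}

\section{Lifting echelon flags}\label{seclift}

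\subsection{Adding a row}

\begin{lem}\label{row}
Let $\nabla=(V_i)$ be a $(\Gamma,r)$-flag of rank $d$, and let $\nabla^\sharp=(V_i^\sharp)$ be a lift of its quotient. Let $1\leq m\leq d$. Suppose that $\Gamma$ acts trivially on $V_m$ and on $V^\sharp_{m-1}$, and that the invariants of $Q:=V^\sharp_{d-1}/V^\sharp_{m-1}$ lift. Then $\nabla^\sharp$ extends to a lift of $\nabla$, whose step of rank $m$ has trivial action.
\end{lem}

\begin{proof}
In an adapted basis, with blocks of sizes $1$, $m-1$ and $d-m$, the flag $\nabla$ is a homomorphism
\[\begin{pmatrix}1&0&c\\0&\Id&b\\0&0&\sigma\end{pmatrix}.\]
Lift the induced basis of $V/V_1$ to an adapted basis of $\nabla^\sharp$. This provides lifts $\wt b$ and $\wt\sigma$, where $\wt\sigma$ is the action on $Q$. A row $\wt c$ completes them to a homomorphism of the same form if and only if
\[\wt c(gg')=\wt c(g')+\wt c(g)\,\wt\sigma(g').\]
This says that $g\mapsto\wt c(g^{-1})$ is a cocycle with values in $Q^\vee$. The row $c$ satisfies this condition mod $p^r$, so Lemma \ref{cocycle} provides $\wt c$ lifting $c$.
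\end{proof}

\subsection{Echelon flags and Kummer flags}

\begin{defi}[echelon flag]\label{defE}
Let $h\colon\{0,\dots,d-1\}\to\{1,\dots,d\}$ be non-decreasing, with $h(i)>i$ for all $i$. A flag of rank $d$ is \emph{echelon of shape $h$} if:
\begin{enumerate}
\item[(E1)] $\Gamma$ acts trivially on $V_{h(i)}/V_i$, for all $i$;
\item[(E2)] $(\ovl V/\ovl V_m)^\Gamma=\ovl V_{h(m)}/\ovl V_m$, for every value $m<d$ of $h$.
\end{enumerate}
Its quotient is then echelon of shape $i\mapsto h(i+1)-1$. An \emph{echelon lift} of an echelon flag is a lift that is echelon of the same shape.
\end{defi}

\begin{ex}\label{exsocle}
Call \emph{socle filtration} of a bundle $V$ a chain of sub-bundles $0=S_0\subset\dots\subset S_n=V$, such that each $S_{j+1}/S_j$ has trivial action and reduces to $(\ovl V/\ovl S_j)^\Gamma$. Any flag refining it is echelon, $h(i)$ being the least of the ranks of the $S_j$ that exceeds $i$. Every unipotent $(\Gamma,1)$-bundle has a socle filtration, obtained by taking invariants repeatedly.
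\end{ex}

For a $(\Gamma,r)$-flag and $1\leq k\leq d$, let $i_r(k)$ be the least $i<k$ such that $L_k$ is generated by an invariant vector of $V_k/V_i$. Let $i_1(k)$ be the same number for the reduction mod $p$. Clearly $i_1(k)\leq i_r(k)$.

\begin{defi}[Kummer flag, {\cite[Definition 7.13]{CDF}}]\label{defK}
The zero flag is Kummer. A $(\Gamma,r)$-flag of positive rank is \emph{Kummer} if:
\begin{enumerate}
\item[(K1)] $i_r(k)=i_1(k)$ for all $k$;
\item[(K2)] its truncation and its quotient are Kummer;
\item[(K3)] for every $k\geq2$ and every $v\in V_k^\Gamma$ generating $L_k$, the flag induced on $V/\langle v\rangle$ is Kummer.
\end{enumerate}
\end{defi}

The remaining condition of \cite{CDF}, triviality of the $L_k$, is part of our notion of a flag. Every $(\Gamma,1)$-flag is Kummer.

\begin{lem}\label{kummer}
If $V$ has a Kummer flag, then $V$ has a socle filtration, and the invariants of $V$ and of $V^\vee$ lift.
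\end{lem}

\begin{proof}
We use induction on the rank $d$, the case $d\leq1$ being clear. Let $1=k_1<\dots<k_m$ be the indices where $i_1$ vanishes. By (K1), there are invariant vectors $v_j\in V_{k_j}$ generating $L_{k_j}$. For each $k$, the $\ovl v_j$ with $k_j\leq k$ form a basis of $\ovl V_k^\Gamma$. In particular, the invariants of $V$ lift.

Put $S_1:=\langle v_1,\dots,v_m\rangle$. Divide successively by $v_m,\dots,v_2$, using (K3), and then by $v_1$, using (K2). This shows that $V/S_1$ has a Kummer flag, hence a socle filtration. So $V$ has one too.

Finally, let $\lambda$ be an invariant form on $\ovl V$. As $d\geq2$, its kernel contains a non-zero invariant vector, say in $\ovl V_k\setminus\ovl V_{k-1}$. By the first paragraph, this vector lifts to some $v\in V_k^\Gamma$. The bundle $V/\langle v\rangle$ has a Kummer flag by (K2) or (K3), and $\lambda$ factors through its reduction. By induction, $\lambda$ lifts to an invariant form.
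\end{proof}

\subsection{The lifting theorem}

\begin{thm}\label{main}
Let $\Gamma$ be $p$-manageable, acting trivially on $\Z/p^{r+1}(1)$. Let $\nabla$ be a $(\Gamma,r)$-flag on a bundle $V$ of rank $d\geq1$.
\begin{enumerate}
\item If $\nabla$ is echelon, every echelon lift of its quotient extends to an echelon lift of $\nabla$. In particular, $\nabla$ has an echelon lift.
\item If $\nabla$ is Kummer, then $V$ has an echelon flag. In particular, $V$ lifts to a unipotent $(\Gamma,r+1)$-bundle.
\item Every Kummer lift of the quotient of $\nabla$, or of its truncation, extends to a lift of $\nabla$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $d=1$ is trivial, so let $d\geq2$.

(1) Let $h$ be the shape of $\nabla$, and let $\nabla^\sharp$ be the given lift. We check the hypotheses of Lemma \ref{row}, for $m:=h(0)$. By (E1), $\Gamma$ acts trivially on $V_m$, and on $V^\sharp_{m-1}\subset V^\sharp_{h(1)-1}$. If $m=d$, then $Q=0$. Otherwise, (E2) for $\nabla$ says that $\ovl Q^\Gamma$ is the reduction of $V^\sharp_{h(m)-1}/V^\sharp_{m-1}$, which has trivial action by (E1) for $\nabla^\sharp$. So the invariants of $Q$ lift.

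The lift given by Lemma \ref{row} satisfies (E1): for $i=0$ by construction, and for $i\geq1$ because $\nabla^\sharp$ does. It satisfies (E2), which is a condition mod $p$. The last assertion follows by induction on $d$.

(2) Combine Lemma \ref{kummer}, Example \ref{exsocle} and item (1).

(3) By Lemma \ref{kummer}, the invariants of the given Kummer lift, and those of its dual, lift. Apply Lemma \ref{row} with $m=1$, to $\nabla$ in the first case and to its dual in the second.
\end{proof}

\begin{rem}
Dualising (1), one can prescribe the truncation, for flags whose dual is echelon.
\end{rem}

\begin{rem}
If $\nabla$ satisfies (K1) and $i_1$ is non-decreasing, no change of flag is needed. Indeed, $\nabla$ is then echelon of shape $h(i)=\max\{k: i_1(k)\leq i\}$. Its echelon lifts satisfy (K1) again, since $k\leq h(i_1(k))$.
\end{rem}

\begin{coro}\label{corH}
Let $s\geq2$, and suppose that $\Gamma$ acts trivially on $\Z/p^s(1)$.
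\begin{enumerate}
\item Every $\rho\colon\Gamma\to\Uni_d(\F_p)$ is conjugate under $\GL_d(\F_p)$ to a unitriangular representation that lifts to $\Uni_d(\Z/p^s)$.
\item Every unipotent $(\Gamma,1)$-bundle $N$ is the reduction of a unipotent $(\Gamma,s)$-bundle $V$ for which $H^1(\Gamma,V)\to H^1(\Gamma,\ovl V)$ is onto.
\item This map is onto for every $(\Gamma,s)$-bundle $V$ with a Kummer flag.
\end{enumerate}
\end{coro}

\begin{proof}
For (1), refine the socle filtration to an echelon flag, and apply Theorem \ref{main}(1) for $r=1,\dots,s-1$. The invariants of the resulting bundle lift, because its step of rank $h(0)$ has trivial action. For (2), apply this construction to $N^\vee$, and let $V$ be the dual of the result. Then the invariants of $V^\vee$ lift. This also holds in (3), by Lemma \ref{kummer}. In both cases, apply Lemma \ref{cocycle} to $Q=V^\vee/p^{r+1}$, for $r=1,\dots,s-1$.
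\end{proof}

\begin{coro}\label{corGL}
If $\Gamma$ acts trivially on $\Z/p^2(1)$, every $\rho\colon\Gamma\to\GL_d(\F_p)$ lifts to $\GL_d(\Z/p^2)$.
\end{coro}

\begin{proof}
Let $\Gamma'\subset\Gamma$ be the preimage of a $p$-Sylow subgroup of $\rho(\Gamma)$. Its index is finite and prime to $p$, so it is again $p$-manageable (resp.\ a local Galois group, or a surface group). The restriction of $\rho$ to $\Gamma'$ is unipotent, so it lifts by Corollary \ref{corH}. The obstruction to lifting $\rho$ lies in $H^2(\Gamma,\mathrm{End}(\F_p^d))$, which injects into $H^2(\Gamma',\mathrm{End}(\F_p^d))$. Hence it vanishes.
\end{proof}

\section{Flags that do not lift}

\subsection{The Kummer condition does not lift}

\begin{ex}\label{exthree}
Let $\chi\colon\Gamma\to\F_p$ be a non-zero character. Consider the Kummer $(\Gamma,1)$-flag on the left:
\[\begin{pmatrix}1&0&0\\0&1&\chi\\0&0&1\end{pmatrix},\qquad\qquad
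\begin{pmatrix}1&0&a\\0&1&b\\0&0&1\end{pmatrix}.\]
By (K1), a Kummer lift has the form on the right, for characters $a,b\colon\Gamma\to\Z/p^2$ lifting $0$ and $\chi$. Let $e_1,e_2$ be its first two basis vectors, and let $t\in\{0,p\}$. The quotient by the invariant vector $e_2-te_1$ is the flag of rank two given by the character $a+tb$. It is Kummer by (K3), and split mod $p$, so $a+tb=0$. Thus $a=0$ and $pb=0$, which contradicts $\chi\neq0$.
\end{ex}

\begin{rem}
This locates an error in \cite{CDF}. Lemma 7.19 there deduces the Kummer property from a hypothesis on a single splitting. The lift with $a=0$ satisfies the hypotheses of that lemma for the splitting $e_2$, and it is not Kummer.
\end{rem}

The same phenomenon occurs for every $r$.

\begin{ex}\label{exsmall}
Let $\chi_1,\dots,\chi_r\colon\Gamma\to\Z/p^r$ be characters that are linearly independent mod $p$, and put $\chi_{r+1}:=0$. Let $\nabla$ be the flag with adapted basis $e_1,e_2,f_1,\dots,f_r$, where $e_1,e_2$ are invariant and
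\[gf_j=f_j+\chi_{j+1}(g)e_1+\chi_j(g)e_2.\]
We claim that $\nabla$ is Kummer, and has no Kummer lift.

Consider first a flag with basis $e,f_1,\dots,f_n$, where $gf_j=f_j+\psi_j(g)e$, and $\psi_1,\dots,\psi_{n-1}$ are independent mod $p$. Its condition (K1) reads:
\begin{itemize}
\item[$(*)$] if $\psi_n$ is a linear combination of $\psi_1,\dots,\psi_{n-1}$ mod $p$, then it is a linear combination of them.
\end{itemize}
Its quotient has trivial action, and any flag occurring in (K3) is isomorphic to its truncation. By induction on $n$, it is Kummer if and only if $(*)$ holds.

The flag $\nabla$ satisfies (K1), with values $0,0,2,\dots,2$. Its quotient is of the above type, with $\psi_j=\chi_j$. So is its quotient by $e_2-te_1$, with $\psi_j=\chi_{j+1}+t\chi_j$. In this case $\chi_1,\psi_1,\dots,\psi_{r-1}$ are independent mod $p$, and
\[\sum_{j=1}^r(-t)^{r-j}\psi_j=-(-t)^r\chi_1.\]
Since $t^r$ is a unit or zero in $\Z/p^r$, condition $(*)$ holds. The same verifications apply to all successive truncations of $\nabla$. Hence $\nabla$ is Kummer.

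Suppose that $\nabla$ has a Kummer lift, and lift the basis. By (K1), $e_1$ and $e_2$ are invariant, and
\[gf_j=f_j+(b_{j+1}+p^rc_j)(g)\,e_1+b_j(g)\,e_2.\]
Here $b_j$ is a character lifting $\chi_j$, $b_{r+1}=0$, and $c_j$ is a character mod $p$. For $t\in\{0,p\}$, the quotient by $e_2-te_1$ has $\psi_j=b_{j+1}+tb_j+p^rc_j$, so that
\[\sum_{j=1}^r(-t)^{r-j}\psi_j=p^rc_r-(-t)^rb_1.\]
By $(*)$, this is a combination of $\psi_1,\dots,\psi_{r-1}$. These reduce to the independent characters $\ovl\chi_2,\dots,\ovl\chi_r$, so the coefficients are divisible by $p^r$. Therefore $c_r$ and $c_r-(-1)^r\ovl\chi_1$ both lie in the span of $\ovl\chi_2,\dots,\ovl\chi_r$, a contradiction.
\end{ex}

\subsection{A flag with no lift at all}

\begin{prop}\label{pair}
Let $p\geq5$ and $d=8p^2$. There are commuting nilpotent upper triangular matrices $x,y\in M_d(\F_p)$, with $x^{2p}=0$, that have no commuting upper triangular lifts in $M_d(\Z/p^2)$.
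\end{prop}

\begin{proof}
Put $n:=2p$, and
\[E:=\F_p[x,y]/(x^n,y^{2n}),\qquad f:=(y^2-x^2)^2.\]
Grade $E$ by $(\Z/2)^2$, with $\deg x=(1,0)$ and $\deg y=(0,1)$. Define graded ideals $E=J_0\supset J_1\supset\dots\supset J_{2n}=0$ by
\[J_c:=(y^c,f),\qquad J_{n+c}:=(x^cf)\qquad(0\leq c\leq n).\]
The two definitions of $J_n$ agree, since $y^n=(y^2-x^2)^p$ in $E$. Every non-zero graded $E$-module contains a non-zero homogeneous element killed by $x$ and $y$. Hence $E$ has a homogeneous basis in which multiplication by $x$ and by $y$ is upper triangular, and each $J_c$ is spanned by an initial segment.

Suppose that $X,Y$ are commuting upper triangular lifts of these two matrices. They act on the free $\Z/p^2$-module $\wt E$ with the same graded basis, and they preserve the submodules $\wt J_c$ spanned by the same initial segments.

\emph{Step 1: we may assume $X$ and $Y$ homogeneous.} Write $X=X_0+X'$ and $Y=Y_0+Y'$, where $X_0$ and $Y_0$ are the components of degrees $(1,0)$ and $(0,1)$. These components arise by erasing entries, so they are upper triangular lifts of $x$ and $y$. As $X'$ and $Y'$ are divisible by $p$,
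\[0=[X,Y]=[X_0,Y_0]+[X_0,Y']+[X',Y_0].\]
The component of degree $(1,1)$ of the right side is $[X_0,Y_0]$. So $X_0$ and $Y_0$ commute, and we replace $X,Y$ by them.

\emph{Step 2: $X^n$ and $Y^n$ vanish on $\wt M:=\wt E/\wt J_n$.} For $c<n$, the space $J_c/J_{c+1}$ is spanned by the elements $x^ay^c$. Thus all degrees occurring in $\wt J_c/\wt J_{c+1}$ have the same second coordinate. Since $Y$ changes this coordinate, $Y\wt J_c\subset\wt J_{c+1}$. Likewise, $J_{n+c}/J_{n+c+1}$ is spanned by the elements $x^cy^bf$, so $X\wt J_{n+c}\subset\wt J_{n+c+1}$. It follows that
\[Y^n\wt E\subset\wt J_n,\qquad X^n\wt J_n=0,\qquad Y^nX^n=X^nY^n=0.\]
Let $v\in\wt E$. Since $x^n=0$, we have $X^nv=pw$ for some $w$. Then $pY^nw=0$, that is, $y^n\ovl w=0$ in $E$. So $\ovl w\in y^nE\subset J_n$, and $X^nv=pw\in\wt J_n$.

\emph{Step 3: the contradiction.} On the free $\Z/p^2$-module $\wt M$, put $\xi:=X^2$ and $\varepsilon:=Y^2-X^2$. Since $f$ kills $E/J_n$, the endomorphism $\varepsilon^2$ is divisible by $p$. Hence $p\varepsilon^2=0$ and $\varepsilon^4=0$. As $p\geq5$, Step 2 and the binomial formula give
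\[0=Y^n-X^n=(\xi+\varepsilon)^p-\xi^p=p\,\xi^{p-1}\varepsilon.\]
So $x^{n-2}(y^2-x^2)=x^{n-2}y^2$ vanishes in $E/J_n=\F_p[x,y]/(x^n,f)$. This is absurd, because this ring is free over $\F_p[x]/(x^n)$, with basis $1,y,y^2,y^3$.
\end{proof}

\begin{coro}\label{nolift}
Let $p\geq5$ and $d=8p^2$. Let $\Gamma$ be the fundamental group of a closed connected orientable surface of positive genus, or the absolute Galois group of a non-archimedean local field $F$ containing a root of unity of order $p^3$. Then some $\rho\colon\Gamma\to\Uni_d(\F_p)$ does not lift to $\Bor_d(\Z/p^2)$.
\end{coro}

\begin{proof}
The maximal pro-$p$ quotient of $\Gamma$ (for a surface, its pro-$p$ completion) has a presentation
\[\langle a_1,b_1,\dots,a_g,b_g\mid a_1^q\,[a_1,b_1]\cdots[a_g,b_g]=1\rangle,\qquad g\geq1,\]
where brackets now denote group commutators. For a surface, $q=0$. For a local field, $q$ is the number of roots of unity of $p$-power order in $F$. This is Demu\v{s}kin's theorem in residue characteristic $p$, and the structure of the tame quotient otherwise \cite[\S3.9 and \S7.5]{NSW}. In all cases, $p^3$ divides $q$.

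Take $x,y$ from Proposition \ref{pair}. Since $(1+x)^{p^2}=1$, we can define $\rho$ by sending $a_1$ to $1+x$, $b_1$ to $1+y$, and the other generators to $1$.

A lift of $\rho$ to $\Bor_d(\Z/p^2)$ has a $p$-group as its image, so it factors through the group presented above. Let $A,B$ be the images of $a_1,b_1$. The kernel of reduction mod $p$ is abelian of exponent $p$. It contains $A^{p^2}$, and the images of $a_i,b_i$ for $i\geq2$. The relation therefore reduces to $AB=BA$. Then $A-1$ and $B-1$ contradict Proposition \ref{pair}.
\end{proof}

\end{document}
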